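\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{An exact relation between localization and band tails in amorphous materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the electron-lattice coupling of the states in a steep band tail is fixed by the density of states alone. For almost all states at a given energy it tends to $2E_U^2\,\partial\ln N/\partial(k_BT)$, where $N$ is the integrated tail and $E_U$ its decay energy. For on-site coupling this is a formula for the Inverse Participation Ratio. The static disorder may be topological and non-Gaussian, and no reference crystal or fitted parameter enters. Thermal motion makes the tail exponential over any fixed number of decades. In an Urbach tail the coupling grows linearly with the distance from the Urbach focus. Additivity of the static and thermal parts of $E_U$ is proved for frozen Gaussian strain and shown to fail in general.
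\end{abstract}

\maketitle

Exponential absorption edges \cite{urb} and localized states \cite{and} have both been known since the 1950s, yet in amorphous solids they are still connected mainly by estimates. Zhang, Pan, Inam and Drabold \cite{zpid} treated each distorted region as a semiclassical scatterer in a local reference crystal. They obtained a fitting form for the Inverse Participation Ratio (IPR) in terms of the parent Bloch energy, an order-of-magnitude Urbach energy $E_U$ proportional to the variance of the strain, and the additivity of static and thermal disorder proposed by Cody \textit{et al.} \cite{cody}. Optimal-fluctuation theory \cite{hl,john,yaida} is sharper, but it starts from a specified law of the disorder. So do the rigorous descriptions of tail eigenfunctions known to us \cite{bk,clz}, which concern the outer edge of the spectrum of a Laplacian plus a random potential. The law of a real network, with its rings and filaments \cite{pan,rev}, is unknown. Simulations show that the thermal variance of a tail level is roughly proportional to its IPR \cite{abd}, and the corresponding rms fluctuation has been equated with $E_U$ as a coarse approximation \cite{dra}.

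In this Letter we show that the law of the static disorder is not needed. The main result, Eq.~(\ref{main}), gives the coupling of the true eigenstates to the lattice in terms of two slopes of the density of states. It becomes exact when $E_U$ and $k_BT$ are small compared with the electronic energy scales. For a Gaussian potential it can be read off formally from the optimal-fluctuation action, and the link between a differentiable free energy and self-averaging is familiar from spin glasses \cite{gue}. The new result is that it holds for general static disorder, inside a gap, with nonlinear coupling, and in samples of any size.

We begin with a localization criterion, which bounds the mobility edge. The IPR and the distortion around a tail state come next, followed by the decay of the tail and its dependence on temperature and static disorder. We discuss the valence tail; the conduction tail follows from $H\to-H$.

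Consider a periodic sample of $L^d$ cubic cells with $m$ orbitals each. The cells only organize the atoms, and a cell with fewer orbitals is padded with uncoupled levels far from the gap. Distances between cells are taken in the maximum norm, and $B_r(x)$ is the cube of cells within distance $r$ of cell $x$. The tight-binding Hamiltonian is
\begin{equation}
H=\sum_xH_x(\omega,\xi_x),\qquad \xi=K(\omega)u. \label{ham}
\end{equation}
The real symmetric matrix $H_x$ acts on the cells $x+\{0,1\}^d$. The random variable $\omega$ is the static structure, including its topology, and $\xi_x$ lists a bounded number of local strains, such as changes of bond lengths and angles. The normal coordinates $u$ are scaled so that the elastic energy is $|u|^2/2$. They are independent Gaussians of variance $t=k_BT$, independent of $\omega$.

We write $t=\ep\tau$ and let $\ep\to0$. The size $L$, the functions in Eq.~(\ref{ham}) and the law of $\omega$ may depend on $\ep$, so the thermodynamic limit is included. They do not depend on $\tau$. We make three assumptions, with a fixed integer $M\ge5$.

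(a) The law of $H$ is invariant under translation by cells. The off-diagonal elements of $H_x$, its first two (continuous) derivatives in $\xi_x$, and $\|K\|$ are bounded by $M$.

(b) $H=H'+\mathrm{diag}(w_i)$, where the $w_i$ are independent of each other and of $H'$ and have densities at most $\ep^{-M}$.

(c) There is a fixed $p\in[1,2)$ such that $\av XY\le(\av X^p)^{1/p}(\av Y^p)^{1/p}$ whenever $X,Y\ge0$ depend, respectively, only on the restrictions of $H$ to two cubes of radius $r\ge\ep^{-M}$ with centres at least $Mr$ apart.

Condition (b) is met by an independent on-site mode on each orbital, or by a vanishingly weak site noise uniform on $[-\ep,\ep]$. Condition (c) holds with $p=1$ for disorder of finite range. It also tolerates long-range elastic correlations. If the static disorder has finite range, $K$ is independent of $\omega$ and $0<c_1\le KK^T\le c_2$, then strains in disjoint regions have maximal correlation at most $\varrho=(c_2-c_1)/(c_2+c_1)$, and Nelson's inequality \cite{nel} gives $p=1+\varrho$. Below, $C$ and $c$ are positive constants independent of $\ep$ and $L$, and $\ep$ is small. The eigenpairs of $H$ are $E_n,\psi_n$. By (b) the levels are almost surely simple and avoid any given energy.

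The localization criterion is of a familiar type \cite{fs,asfh}. We prove it because it is needed inside a gap and under (c). \textit{Suppose that the mean number of levels per cell in a fixed open interval is at most $e^{-c/\ep}$, and let $J$ be a closed bounded subinterval. Put $r_0=\lceil\ep^{-M}\rceil$. There is $\kappa>0$ such that, for orbitals $i,j$ at distance $r\ge2r_0$,}
\begin{equation}
\av\sum_{E_n\in J}\psi_n(i)^2\psi_n(j)^2\le\exp[-(c/\ep)(r/r_0)^\kappa]. \label{loc}
\end{equation}
The bound is uniform in $L$, so the mobility edge lies outside any such interval.

Let $G_\Omega$ be the Green function at energy $e$ of $H$ restricted to a set $\Omega$ of orbitals, and $G$ that of the whole sample. We use two standard facts. For $0<\sigma\le1/2$, the average of $|G_\Omega(i,j)|^\sigma$ over $w_i$ and $w_j$ alone is at most $C\ep^{-M}$ \cite{am}. Also, $\int dw_j\sum_n\psi_n(j)^2\delta(e-E_n)=1$ \cite{sw}. Put $\theta=(2+p)/4$ and $s=(1-\theta)/8$. Let $\Gamma(r)$ be the supremum of $\av|G(i,j)|^s$ over $e\in J$ and orbitals at least $r$ apart. We write $\Pi$ for any factor bounded by $(r/\ep)^C$. A unit vector $\varphi$ supported in a cube is called a \textit{$\delta$-mode} at $e$ if $\|(H-e)\varphi\|\le\delta$.

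Take $2\delta$ smaller than the distance from $J$ to the ends of the open interval. A $\delta$-mode has at least $3/4$ of its weight on levels within $2\delta$ of $e$. By translation invariance, $B_{r_0}(x)$ therefore has one with probability at most $\Pi e^{-c/\ep}$. Suppose it has none. Let $\psi$ solve $(H-e)\psi=0$ in $B_{r_0-1}(x)$, and let $n_k$ be its squared norm on $B_k(x)$. Applying $H-e$ to the restriction of $\psi$ to $B_k(x)$ leaves only boundary terms, so $\delta^2n_k\le C(n_{k+1}-n_{k-1})$ for $1\le k<r_0$. Hence
\begin{equation}
n_0\le e^{-cr_0}n_{r_0}. \label{grow}
\end{equation}
We apply this to $\psi=G(\cdot,j)$, and use the Cauchy--Schwarz inequality on the event that a $\delta$-mode exists. The first standard fact then gives $\Gamma(r_0)\le e^{-c/\ep}$.

Next let $i,k\in\Omega$, with $k$ and all orbitals outside $\Omega$ at least $r$ from $i$, and with at most $\Pi$ bonds leaving $\Omega$. The resolvent identity reads
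\[
G_\Omega(i,k)=G(i,k)+\sum_{l'\notin\Omega,\ l\in\Omega}G(i,l')H_{l'l}G_\Omega(l,k).
\]
Raise each term to the power $ps$ and split off $|G|^{s\theta}$ by H\"older's inequality with exponents $1/\theta$ and $1/(1-\theta)$. Each remaining Green function carries a power at most $1/4$, so
\begin{equation}
\av|G_\Omega(i,k)|^{ps}\le\Pi\,\Gamma(r)^\theta. \label{dep}
\end{equation}
For $i,j$ at least $Mr$ apart, let $B,B'$ be the cubes of radius $r$ around them. Then $G(i,j)$ is a sum over boundary bonds of terms
\[
G_B(i,k)H_{kk'}G(k',l')H_{l'l}G_{B'}(l,j).
\]
Only the middle Green function depends on $w_{k'}$ and $w_{l'}$. Averaging over these first, and then using (c) and Eq.~(\ref{dep}), gives $\Gamma(Mr)\le\Pi\,\Gamma(r)^{2\theta/p}$ for $r\ge r_0$. Here $2\theta/p>1$. For fixed $1<\nu<2\theta/p$, induction yields $\Gamma(M^nr_0)\le\exp(-c\nu^n/\ep)$.

Finally let $\Omega$ omit only $j$. An eigenfunction of energy $e$ obeys $\psi(i)=R(e)\psi(j)$, where $R=-\sum_kG_\Omega(i,k)H_{kj}$ does not depend on $w_j$. Since $\psi(i)^2\le\min(1,R^2)\le|R|^{ps}$, the second standard fact bounds the left side of Eq.~(\ref{loc}) by $\ep^{-M}\int_Jde\,\av|R|^{ps}\le\Pi\,\Gamma(r-1)^\theta$. This proves Eq.~(\ref{loc}) with $\kappa=\ln\nu/\ln M$.

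Call a state \textit{compact} if it has a centre $x_n$ such that its weight outside $B_\ell(x_n)$ is at most $e^{-1/\ep^2}$. Sum Eq.~(\ref{loc}) over distances greater than $\ell$ and apply Markov's inequality. If $\ell$ is a large enough fixed power of $1/\ep$, the mean number per cell of noncompact states in $J$ is at most $e^{-1/\ep^2}$. By orthonormality, at most $2m|B_\ell|$ compact states share a centre.

We now turn to the IPR. For a unit vector $\varphi$ define
\begin{equation}
a(\varphi)=\langle\varphi|\nabla_uH|\varphi\rangle,\qquad a_n=a(\psi_n),\qquad Q_n=|a_n|^2.
\end{equation}
By (a), $|a(\varphi)|\le C$. To first order in the displacements, $k_BTQ_n$ is the thermal variance of the level and $Q_n/2$ is its lattice relaxation energy. For on-site coupling, $H=H_0(\omega)+g\,\mathrm{diag}(u_i)$, one has exactly $Q_n=g^2I_n$, where $I_n=\sum_i\psi_n(i)^4$ is the IPR.

Fix an energy $E_g$ in the gap. For $E<E_g$ let $N(E,\tau)$ be the mean number of levels per cell in $[E,E_g)$, and put $S_\ep=-\ep\ln N$. A point $(E,\tau)$ with $\tau>0$ is \textit{regular} if there are finite numbers $S$, $\beta>0$ and $\gamma$ such that
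\begin{equation}
\limsup_{\ep\to0}|S_\ep(E+\Delta E,\tau+\Delta\tau)-S-\beta\Delta E+\gamma\Delta\tau|=o(|\Delta E|+|\Delta\tau|). \label{reg}
\end{equation}
This says that $\ln N$ has coarse-grained slopes. We denote them by $-1/E_U=-\beta/\ep$ and $\partial\ln N/\partial t=\gamma/\ep^2$. The static disorder may be strong, provided that it rarely produces a level at $E$. It is shown below that almost every point of a steep tail is regular.

\textit{At a regular point, for every $\zeta>0$, all but a fraction $e^{-c/\ep}$ of the states counted by $N(E,\tau)$ have $Q_n$ within $\zeta$ of}
\begin{equation}
Q(E)=2E_U^2\,\frac{\partial\ln N}{\partial(k_BT)}=\frac{2\gamma}{\beta^2}. \label{main}
\end{equation}
\textit{For on-site coupling the IPR is therefore self-averaging, with value $Q(E)/g^2$.} Here a fraction is a ratio of mean numbers, and $c$ may depend on $\zeta$. Any other lattice motion, harmonic or not, can be absorbed into $\omega$. The formula for the IPR then holds with $t$ the variance of the on-site modes alone.

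The proof uses the fact that a static structure which supports a tail state also contributes to $N$ at nearby energies and temperatures. Since $N\le m$ and $\beta>0$, we have $S>0$. We can thus fix $\eta>0$, with $E+2\eta<E_g$, such that Eq.~(\ref{loc}) holds on $J=[E-\eta,E+\eta]$.

Take a cube $B$ whose radius is at most a power of $1/\ep$. For given $\omega$, let $\mathcal U$ be the set of $u$ with $|\xi_x|\le\ep^{1/4}$ in every cell within distance 1 of $B$. This set is closed, convex and symmetric, and has probability at least $1/2$. Write $u=u_0+h$, where $u_0$ is the point of $\mathcal U$ nearest to $u$. Thus $h$ is the exceptional part of the distortion. For $y\ge0$ and any fixed vector $k$,
\begin{equation}
\pr(|h|^2/2\ge y\mid\omega)\le e^{-y/t},\qquad
\pr(u\in k+\mathcal U\mid\omega)\ge\tfrac12e^{-|k|^2/2t}. \label{gauss}
\end{equation}
The first bound is Gaussian isoperimetry \cite{bor}. The second follows by shifting the Gaussian density and using the symmetry of $\mathcal U$.

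Let $\mathcal E$ be an event on which $|h|^2/2\ge y$. Suppose that at each of its points there are a vector $k$ with $|k|^2/2\le y'$ and a unit vector $\varphi$ supported in $B$ such that
\[
\langle\varphi|H(u_0+k)-E|\varphi\rangle\ge\mu,\qquad\|(H(u_0+k)-E)\varphi\|\le\rho .
\]
The numbers $y,y',\mu,\rho$ are fixed, with $|\mu|\le\rho$ and $0<\rho\le\eta/4$. We claim that for any fixed $\tau'>0$,
\begin{equation}
\pr_\tau(\mathcal E)\le N\Big(E+\mu-\frac{4\rho^2}{\eta},\tau'\Big)
\exp\Big\{\frac1\ep\Big[\frac{y'}{\tau'}-\frac y\tau+o(1)\Big]\Big\}. \label{comp}
\end{equation}

Let $\mathcal A$ be the set of $\omega$ for which $\mathcal E$ has positive conditional probability. By Eq.~(\ref{gauss}), $\pr_\tau(\mathcal E)\le\pr(\mathcal A)e^{-y/\ep\tau}$. For $\omega\in\mathcal A$ choose one point of $\mathcal E$, with its $k$ and $\varphi$. For every $u'\in k+\mathcal U$, the operator $X=H(u')-E$ obeys the same two inequalities up to $O(\ep^{1/4})$. With $D=4\rho^2/\eta\le\rho$,
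\[
\langle\varphi|(X-\mu+D)(\eta-X)|\varphi\rangle\ge-\rho^2+\eta D+\mu(\mu-D)-o(1)\ge\rho^2 .
\]
The polynomial is at most $\eta^2$ and is positive only on $(\mu-D,\eta)$. Hence $\varphi$ has weight at least $\rho^2/\eta^2$ on levels in $(E+\mu-D,E+\eta)$, and those levels have at least that total weight in $B$. Averaging at temperature $\tau'$ gives
\[
|B|\,N(E+\mu-D,\tau')\ge\frac{\rho^2}{2\eta^2}\,\pr(\mathcal A)\,e^{-y'/\ep\tau'} .
\]
The unknown static probability $\pr(\mathcal A)$ can now be eliminated, which proves Eq.~(\ref{comp}).

Call a probability, or a mean number per cell, \textit{negligible} if it is at most $e^{-(S+c)/\ep}$. We show that for each $\zeta\in(0,1)$ there is $\delta\in(0,\eta)$ such that, outside a negligible event, every $\delta$-mode $\varphi$ of $B$ at $E$ satisfies
\begin{equation}
\Big|\beta a(\varphi)-\frac h\tau\Big|+\Big|\gamma-\frac{|h|^2}{2\tau^2}\Big|\le\zeta. \label{key}
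\end{equation}
By Eq.~(\ref{gauss}) we may assume $|h|^2/2\le\tau(S+1)$. Take $\lambda$ small and $\delta=\lambda^2$. Suppose that $\varphi$ violates Eq.~(\ref{key}). Let $v$ be the unit vector along $\beta a(\varphi)-h/\tau$, or any unit vector if this vanishes. The three numbers $|h|^2/2$, $h\cdot v$ and $a(\varphi)\cdot v$ are bounded. Round them down to multiples $y,h_v,a_v$ of $\lambda^2$. This covers the violations by a number of events that is independent of $\ep$.

On each of these events take $k=h+\lambda v$, so that $u_0+k=u+\lambda v$. By Taylor's formula and (a), Eq.~(\ref{comp}) applies with
\[
y'=y+\lambda h_v+C\lambda^2,\qquad\mu=\lambda a_v-C\lambda^2,\qquad\rho=C\lambda .
\]
Choose $\tau'=\tau\pm\lambda$, with the sign opposite to that of $\gamma-y/\tau^2$. Then Eq.~(\ref{reg}) gives
\begin{align*}
\limsup_{\ep\to0}\ep\ln\pr_\tau(\mathcal E)
&\le-S-\lambda\Big(\beta a_v-\frac{h_v}\tau\Big)+(\tau'-\tau)\Big(\gamma-\frac y{\tau^2}\Big)+o(\lambda)\\
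&\le-S-\lambda\zeta+o(\lambda),
\end{align*}
uniformly over the events. A small enough $\lambda$ proves Eq.~(\ref{key}).

Call a state \textit{typical} if it is compact, $|E_n-E|\le\delta/4$, and Eq.~(\ref{key}) holds for all $\delta$-modes of $B=B_{4\ell}(x_n)$. The other states in $[E-\delta/4,E_g)$ are negligible in number. For those above $E+\delta/4$ this follows from Eq.~(\ref{reg}), and for the noncompact ones from Eq.~(\ref{loc}). For the rest it follows because at most $2m|B_\ell|$ states share a centre. The normalized restriction of a typical state to $B$ is a $\delta$-mode, and it differs from $\psi_n$ by $o(1)$. Equation~(\ref{key}) therefore gives
\[
\beta^2Q_n=|h|^2/\tau^2+O(\zeta)=2\gamma+O(\zeta).
\]
Since $N=e^{-(S+o(1))/\ep}$ and $\zeta$ is arbitrary, Eq.~(\ref{main}) is proved.

Equation~(\ref{key}) also determines the thermal distortion in the cells around a typical state:
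\begin{equation}
\xi_x=\frac{k_BT}{E_U}(Ka_n)_x+O(\zeta).
\end{equation}
Here $Ka_n$ is the relaxation that a hole in the state would cause to first order. A state that rises when its bonds shorten thus sits on thermally shortened bonds, by a definite amount. This is a quantitative thermal counterpart of the association between valence tail states and short bonds \cite{zpid,pan}.

We next show that regularity is generic. \textit{Suppose that on an open rectangle of $(E,\tau)$ the function $S_\ep$ stays bounded, and that the tail is steep in the sense that $\liminf[S_\ep(E_2,\tau)-S_\ep(E_1,\tau)]\ge\beta_0(E_2-E_1)$ for $E_2>E_1$ and a fixed $\beta_0>0$. Then every sequence $\ep\to0$ has a subsequence along which almost every point of the rectangle is regular.}

Steepness implies $\liminf S_\ep>0$. Hence, for any small $\delta$, nearly all states counted by $N(E,\tau)$ are compact and lie below $E+\delta/2$. So $N(E,\tau)$ is at most a power of $1/\ep$ times the probability that a cube $B_{4\ell}$ has a $\delta$-mode at $E$. Discard large $|h|$ as before, and slice this event by $|h|^2/2$ in steps of $\delta$. Apply Eq.~(\ref{comp}) with $k=h$, $y'=y+\delta$ and $\rho=-\mu=\delta$. For $\tau'>\tau$ we obtain $N(E,\tau)\le N(E-2\delta,\tau')e^{[\delta/\tau'+o(1)]/\ep}$. Therefore
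\begin{equation}
\limsup_{\ep\to0}[S_\ep(E',\tau')-S_\ep(E,\tau)]\le0\qquad(E'<E,\ \tau'>\tau). \label{mono}
\end{equation}

Choose a subsequence along which $S_\ep$ converges at all rational points. Let $\bar S(E,\tau)$ be the supremum of these limits over $E'<E$, $\tau'>\tau$. By Eq.~(\ref{mono}), every limit point of $S_\ep(E,\tau)$ lies between $\bar S(E,\tau)$ and $\bar S(E+\Delta,\tau-\Delta)$, for all small $\Delta>0$. The function $\bar S$ is monotone in each variable, and such a function is differentiable almost everywhere \cite{cc}. At each point of differentiability these two bounds give Eq.~(\ref{reg}), with $\beta\ge\beta_0$.

We turn to the decay of the tail. Equation~(\ref{reg}) controls $\ln N$ only to within $o(1/\ep)$, which would allow $N$ to be a staircase on the scale $E_U$. Thermal motion rules this out. \textit{At a regular point with $\gamma>0$, for every real $z$,}
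\begin{equation}
\frac{N(E+zE_U,\tau)}{N(E,\tau)}\longrightarrow e^{-z}. \label{exp}
\end{equation}
The tail is thus exponential over any fixed number of decades, even if the static disorder is discrete.

Let $E_-\le E_+$ be the energies $E$ and $E+zE_U$ in order, and put $N_\pm=N(E_\pm,\tau)$. Let $F(e)$ vanish below $E_-$ and equal $\exp[(e-E_-)/E_U]-1$ up to $E_+$. Let it then stay constant up to $E+\eta/2$ and fall smoothly to zero at $E+\eta$. Thus $|F|\le C$ and $|F'|\le C/\ep$. Gaussian integration by parts applied to $\mathrm{Tr}[F(H)\nabla_uH]$ gives
\begin{align}
\av\sum_n(u\cdot a_n)F(E_n)={}&t\,\av\sum_n\big[Q_nF'(E_n)+\langle\psi_n|\nabla_u^2H|\psi_n\rangle F(E_n)\big]\nonumber\\
&+t\,\av\sum_{n\ne n'}Q_{nn'}\frac{F(E_n)-F(E_{n'})}{E_n-E_{n'}}, \label{ward}
\end{align}
where $Q_{nn'}=|\langle\psi_n|\nabla_uH|\psi_{n'}\rangle|^2$. By (a), $\|\nabla_u^2H\|\le C$ and $\sum_{n'}Q_{nn'}\le C$. We estimate each term per cell. The term with $\nabla_u^2H$ is $O(\ep N_-)$.

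On the left, $u\cdot a_n=\sum_x\xi_x\cdot b_{nx}$ with $b_{nx}=\langle\psi_n|\partial H_x/\partial\xi_x|\psi_n\rangle$. The sum of $|b_{nx}|$ over either index is bounded. Terms with $|\xi_x|>1/\ep$ are therefore negligible in total, and we drop them. Each state then contributes at most $C/\ep$ to Eq.~(\ref{ward}), so only typical states matter. For these, $\xi_x=(Kh)_x+O(\ep^{1/4})$ in $B$, and the weight outside $B$ is exponentially small. Hence $u\cdot a_n$ may be replaced by $h\cdot a_n+o(1)=(t/E_U)Q+O(\zeta)$.

The last term of Eq.~(\ref{ward}) is bounded by $C\sum Q_{nn'}\min(1,\ep/|E_n-E_{n'}|)$, where $E_n\in[E_-,E+\eta]$ and $n$ may be taken typical. Partners with $|E_{n'}-E|>\delta/2$ contribute $O(\ep N_-/\delta)$. Among the others, noncompact partners are negligible. So are compact partners centred more than $2\ell+1$ from $x_n$, because each $H_x$ then acts only on the exponentially small part of one of the two states.

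The remaining partners span, together with $\psi_n$, a space of some dimension $q$. Every unit vector $\varphi$ in this space restricts to a $\delta$-mode of $B_{4\ell}(x_n)$, so $a(\varphi)=h/\tau\beta+O(\zeta)$. Taking $\varphi=(\psi_n\pm\psi_{n'})/\sqrt2$ gives $Q_{nn'}=O(\zeta^2)$. The sum of the $q$ vectors $a_{n'}$ has length at least $q[\sqrt Q-O(\zeta)]$. It also has length at most $C\sqrt q$, because $v\cdot\nabla_uH$ has Hilbert--Schmidt norm at most $C|v|$. Since $Q>0$, $q$ is bounded for small $\zeta$, and these partners contribute $O(\zeta^2N_-)$.

Finally, $F-E_UF'$ equals $-1$ between $E_-$ and $E_+$, and equals $e^{|z|}-1$ for typical states above $E_+$. Equation~(\ref{ward}) thus reduces to
\[
\tau\beta Q\,(e^{|z|}N_+-N_-)=[O(\zeta)+o(1)]N_- .
\]
Letting $\ep\to0$ and then $\zeta\to0$ proves Eq.~(\ref{exp}).

In general $E_U$ may vary slowly across the tail. In an Urbach tail it does not: $S_\ep\to S_0(\tau)+E/U(\tau)$ on a rectangle, with $S_0$ and $U$ differentiable and $E_U=\ep U$. Equation~(\ref{main}) then gives $Q=2U'E-2U^2S_0'$. Hence $dQ/dE=2\,dE_U/d(k_BT)$, and when this is nonzero,
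\begin{equation}
Q(E)=2\,\frac{dE_U}{d(k_BT)}\,(E-E_0). \label{lin}
\end{equation}
Here $E_0=U^2S_0'/U'$ is the Urbach focus of the tail, the energy at which the extrapolated $\ln N$ is stationary in temperature. \textit{An Urbach tail forces the coupling, and for on-site coupling the IPR, to be linear in energy and to extrapolate to zero at the focus.} Unlike the form in Ref.~\cite{zpid}, this law refers to the true eigenvalue and has no adjustable constant. It also shows that $E_U$ is linear in $T$ exactly when $dQ/dE$ is independent of $T$. In a-Si:H the conduction tail is more sensitive to temperature than the valence tail \cite{alj}. Equation~(\ref{lin}) predicts that its relaxation energy rises faster with depth, in the same ratio.

To obtain the dependence on static disorder, we specialize to frozen strain on a reference network, which may itself be topologically disordered. Let the functions $H_x$ be independent of $\ep$ and determined by independent, identically distributed labels on the cells within a fixed distance of $x$. Take $K=1$ and $L\ge4r_0$. Add independent frozen Gaussian strains of variance $t_s=\ep\tau_s$, and the weak site noise if (b) requires it.

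For an open interval $J$, let $W(J)$ be the infimum of energies $W_1$ with the following property: with positive probability, some finitely supported strain with $|\xi|^2/2<W_1$ gives the infinite reference network spectrum in $J$. Put $W(E)=W((E,E_g))$. Consider energies with $0<W(E)<W(J_g)$ for some open interval $J_g$ containing $E_g$. These lie in the reference gap and are easier to reach than $E_g$. \textit{At almost every such energy, and for every $\tau>0$, the point $(E,\tau)$ is regular and}
\begin{equation}
E_U=\frac{t_s+k_BT}{W'(E)},\qquad Q(E)=\frac{2W(E)}{W'(E)^2}. \label{add}
\end{equation}
This turns the estimate of Ref.~\cite{zpid} for $E_U$ into an asymptotic equality, with its coefficient and with exact additivity. It also shows that $Q$ at a given eigenvalue does not depend on the amount of frozen strain.

For the proof we apply Eq.~(\ref{gauss}) to the total strain, whose variance is $t+t_s$. An open interval meets the spectrum exactly when some finitely supported unit vector $\varphi$ makes $\|(H-e)\varphi\|$ smaller than its half-width, $e$ being its midpoint. Let $W_1>W(E)$. By rational approximation, one fixed $\varphi$ and one fixed strain $k$ with $|k|^2/2<W_1$ achieve this for $(E,E_g)$, with a fixed margin and positive probability. For all strains in $k+\mathcal U$, a fixed part of the weight of $\varphi$ then lies in the interval. Hence $N\ge c\,e^{-W_1/(t+t_s)}$.

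Conversely, suppose that $B_{r_0}(x)$ has no $\delta$-mode at any energy in $[E,E_g]$. By Eq.~(\ref{grow}), the states counted by $N$ then have total weight at most $m|B_{r_0}|e^{-cr_0}$ in cell $x$. If it has one, the strain $h$ gives the infinite network spectrum in $(E-3\delta,E_g+3\delta)$. For small $\delta$ this requires $|h|^2/2\ge W(E-3\delta)$, and Eq.~(\ref{gauss}) bounds the probability. So all limit points of $(\tau+\tau_s)S_\ep$ lie between $W(E-0)$ and $W(E)$.

The monotone function $W$ is differentiable almost everywhere. At such a point these bounds give Eq.~(\ref{reg}), with $\beta=W'/(\tau+\tau_s)$ and $\gamma=W/(\tau+\tau_s)^2$. To see that $W'>0$, note that a nearly optimal strain places its level below $J_g$. Multiplying that strain by $1-\lambda$ moves the level by at most $C\lambda$, so $W(E-C\lambda)\le(1-\lambda)^2W(E)$ for small $\lambda$. This proves Eq.~(\ref{add}).

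Two solvable cases with on-site coupling illustrate these results. Above the top of the spectrum, the Cauchy--Schwarz inequality gives the optimal-fluctuation form \cite{hl}
\[
W(E)=\inf\frac{(E-\langle\psi|H_0|\psi\rangle)^2}{2g^2I(\psi)},
\]
with the infimum taken over unit vectors and reference networks. Take uncoupled dimers with transfer integral $b\sigma$ and site energies $-b(1+\sigma^2/2)$, where $b>0$ and $\sigma$ is uniform on $[0,1]$. On one dimer,
\[
-\langle\psi|H_0|\psi\rangle=bI(\psi)+\tfrac b2\,[2\psi(1)\psi(2)-\sigma]^2 .
\]
It follows that $W\ge2bE/g^2$, with equality at $I=E/b$ for $b/2<E<b$. This is an Urbach tail with $E_U=g^2(t_s+k_BT)/2b$ and $E_0=0$, and its IPR is the one required by Eq.~(\ref{lin}).

Take instead uncoupled orbitals whose static energies are exponentially distributed, with mean $E_s\propto\ep$. Convolution with the thermal Gaussian gives $\ln N=-E/E_s+g^2t/2E_s^2+o(1)$ for $E>g^2t/E_s$. Equation~(\ref{main}) returns $I=1$, as it must. Here $E_U=E_s$ does not depend on temperature, so static and thermal disorder are not additive in general.

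In summary, two slopes of the density of states determine the electron-lattice coupling of almost all states in a steep tail, and for on-site coupling their IPR, for any static disorder obeying (a)--(c). The local exponential law, the linear growth of the coupling from the Urbach focus, and additivity for frozen strain follow from the same analysis. The results are asymptotic, and the thermal modes are treated as classical, harmonic and adiabatic. The mobility edge is bounded from one side only, and we have not explained why $E_U$ is nearly constant across the tails of a-Si. Equation~(\ref{main}) has not been tested numerically here. Both of its sides can be computed from thermal simulations of existing network models.

\begin{thebibliography}{99}
\bibitem{urb} F. Urbach, Phys. Rev. \textbf{92}, 1324 (1953).
\bibitem{and} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{zpid} M. Zhang, Y. Pan, F. Inam and D. A. Drabold, arXiv:0805.2575.
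\bibitem{cody} G. D. Cody, T. Tiedje, B. Abeles, B. Brooks and Y. Goldstein, Phys. Rev. Lett. \textbf{47}, 1480 (1981).
\bibitem{hl} B. I. Halperin and M. Lax, Phys. Rev. \textbf{148}, 722 (1966); J. Zittartz and J. S. Langer, \textit{ibid.} \textbf{148}, 741 (1966).
\bibitem{john} S. John, C. Soukoulis, M. H. Cohen and E. N. Economou, Phys. Rev. Lett. \textbf{57}, 1777 (1986); C. H. Grein and S. John, Phys. Rev. B \textbf{39}, 1140 (1989).
\bibitem{yaida} S. Yaida, Phys. Rev. B \textbf{93}, 075120 (2016).
\bibitem{bk} M. Biskup and W. K\"onig, Commun. Math. Phys. \textbf{341}, 179 (2016).
\bibitem{clz} G. Cannizzaro, C. Labb\'e and W. van Zuijlen, arXiv:2505.06051.
\bibitem{pan} Y. Pan, F. Inam, M. Zhang and D. A. Drabold, Phys. Rev. Lett. \textbf{100}, 206403 (2008).
\bibitem{rev} D. A. Drabold, arXiv:2612.16961.
\bibitem{abd} R. Atta-Fynn, P. Biswas and D. A. Drabold, Phys. Rev. B \textbf{69}, 245204 (2004).
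\bibitem{dra} D. A. Drabold \textit{et al.}, arXiv:cond-mat/9909455.
\bibitem{gue} F. Guerra, Fields Inst. Commun. \textbf{30}, 161 (2001).
\bibitem{nel} E. Nelson, J. Funct. Anal. \textbf{12}, 211 (1973).
\bibitem{fs} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{88}, 151 (1983).
\bibitem{asfh} M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. \textbf{224}, 219 (2001).
\bibitem{am} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993); G. M. Graf, J. Stat. Phys. \textbf{75}, 337 (1994).
\bibitem{sw} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\bibitem{bor} C. Borell, Invent. Math. \textbf{30}, 207 (1975).
\bibitem{cc} Y. Chabrillac and J.-P. Crouzeix, Math. Programming Stud. \textbf{30}, 1 (1987).
\bibitem{alj} S. Aljishi, J. D. Cohen, S. Jin and L. Ley, Phys. Rev. Lett. \textbf{64}, 2811 (1990).
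\end{thebibliography}

\end{document}
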